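\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,fullpage,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the Croydon--Kumagai estimates for random walk on a Galton--Watson tree conditioned to survive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Croydon and Kumagai determined the exit times, return probabilities, displacement and range of the simple random walk on a critical Galton--Watson tree conditioned to survive, for offspring distributions attracted to a stable law of index $\alpha\in(1,2]$. In particular, they showed that the spectral dimension is almost surely $2\alpha/(2\alpha-1)$. We give a short proof of their distributional, annealed and quenched theorems. It rests on one generating function and one inequality for the time taken to advance along the backbone, and needs neither tail bounds for the generation sizes nor a general theory of heat kernels on random graphs. It also extends two of the three annealed bounds to higher moments.
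\end{abstract}

\section{Introduction}

We begin with the model and the two classical results about it that will be used. Let $Z$ be an offspring variable with $\bE Z=1$, $\bP(Z=1)<1$ and generating function $f(s)=\bE(s^Z)$. Suppose that $Z$ lies in the domain of attraction of a stable law of index $\alpha\in(1,2]$. As in \cite{CK}, we use this assumption in the equivalent form
\[\psi(s):=f(1-s)-(1-s)=s^\alpha L(s),\qquad s\in(0,1],\]
with $L$ slowly varying at $0$. Let $T$ be the associated Galton--Watson tree, $Z_n$ the size of its $n$th generation, and $p_n:=\bP(Z_n>0)$. Slack (\cite{Slack}, Lemma 2) proved that
\begin{equation}\label{slack}
\frac{\psi(p_n)}{p_n}\sim\frac{1}{(\alpha-1)n}\qquad\mbox{as }n\to\infty.
\end{equation}
Kesten (\cite{Kesten}, Lemma 2.2) described the tree $T^*$ obtained by conditioning $T$ to survive. It has an infinite \emph{backbone} $\rho=b_0,b_1,b_2,\dots$, whose vertices independently have $k$ children with probability $k\bP(Z=k)$. One child of $b_i$ is $b_{i+1}$. Each other child is the root of an independent copy of $T$, which we call a \emph{bush} at $b_i$. All bushes are finite, $\bP$-a.s.

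Write $d$ for the graph distance on $T^*$, $\mu_x$ for the degree of $x$, and $\mu(A):=\sum_{x\in A}\mu_x$. Given $T^*$, let $P_x$ be the law of the simple random walk $X$ started from $x$, and let $q_m(x,y):=P_x(X_m=y)/\mu_y$ be its transition density. The annealed law is $\PP:=\int P_\rho(\cdot)\,d\bP$. The exit times, maximal displacement and range are
\[\tau_R:=\min\{m:d(X_0,X_m)=R\},\quad D_m:=\max_{k\leq m}d(X_0,X_k),\quad W_m:=\{X_0,\dots,X_m\}.\]
To describe their sizes, set $v(0):=0$ and $v(R):=R/p_R$ for $R\in\N$, interpolate linearly, and put
\[h(R):=Rv(R),\qquad \I:=h^{-1}.\]

The subdiffusivity of $X$ was discovered by Kesten \cite{Kesten}. Transition density estimates were obtained by Barlow and Kumagai \cite{BK} for binomial offspring, by Fujii and Kumagai \cite{FK} under a finite variance assumption, and by Croydon and Kumagai \cite{CK} in the present generality. The argument of \cite{CK} first bounds the tails of the generation sizes of $T^*$. From these it derives volume and resistance estimates, which are then fed into the general results of Kumagai and Misumi \cite{KM}, themselves an extension of \cite{BJKS}. A simpler approach to the spectral dimension was found by Stef\'ansson and Zohren \cite{SZ}, building on Durhuus, Jonsson and Wheater \cite{DJW}. It concerns the generating function of the return probabilities, and does not treat exit times, displacement or range.

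Here we reprove Theorems 1.1--1.4 of \cite{CK}, keeping their numbering. The central observation is that a stretch of backbone of length $2n$ has probability bounded away from zero of carrying order $v(n)$ vertices close to it, and that such a stretch delays the walk by a time of order $h(n)$. Summing the equation satisfied by the Laplace transform of a hitting time turns this into a product of independent factors (Lemma \ref{product}). The resulting tail bound controls the displacement and gives \emph{both} bounds on the transition density. Apart from the results of Slack and Kesten above, we use only textbook facts about slow variation and reversible Markov chains.

Several ingredients have precedents. Generating functions for the truncated bushes, and the bound of order $1/n$ on the chance that the bushes at a given vertex reach height $n$, are used in \cite{DJW,SZ}. The inequality behind Lemma \ref{product} is a hitting time counterpart of the bound in \cite{DJW}, Section 4.2, on the generating function of returns by the volume of a ball. The use of a backbone vertex as a cut point and of independent stretches of backbone appears in \cite{CK}. There, an exponential bound for backbone hitting times is deduced from Theorem \ref{tight}; we prove such a bound directly and argue in the opposite direction.

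The first result identifies the typical orders of magnitude.

\begin{thm}\label{tight}
Let $(\xi_n)_{n\in\N}$ be any of the four sequences
\[\frac{\tau_n}{h(n)},\qquad \frac{E_\rho\tau_n}{h(n)},\qquad v(\I(n))\,q_{2n}(\rho,\rho),\qquad \frac{1+d(\rho,X_n)}{\I(n)}.\]
Then $\lim_{\lambda\to\infty}\inf_{n\in\N}\PP(\lambda^{-1}\leq\xi_n\leq\lambda)=1$.
\end{thm}

For the annealed bounds, $\asymp$ means that the ratio of the two sides is bounded away from $0$ and $\infty$, uniformly in $R,m\in\N$.

\begin{thm}\label{annealed}
If $\beta\in(0,\alpha-1)$, $\gamma\in(0,\infty)$ and $\delta\in(0,1)$, then
\[\bE\left((E_\rho\tau_R)^\beta\right)\asymp h(R)^\beta,\qquad \bE\left(q_{2m}(\rho,\rho)^\gamma\right)\asymp v(\I(m))^{-\gamma},\]
\[\EE\left(d(\rho,X_m)^\delta\right)\asymp\EE\left(D_m^\delta\right)\asymp\I(m)^\delta.\]
\end{thm}

In \cite{CK} this is proved for $\gamma<1-\alpha^{-1}$ and $\delta<\alpha^{-1}$, and the case $\gamma=1$ is left open.

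Next come the quenched bounds, which are our main concern. Write $F(n)\preceq G(n)$ if $F(n)\leq G(n)(\log n)^a$ for all large $n$, where the constant $a$ depends only on the offspring distribution. How large $n$ must be may depend on the tree, the starting point and the path of the walk. Write $F(n)\approx G(n)$ if $F(n)\preceq G(n)\preceq F(n)$.

\begin{thm}\label{quenched}
For $\bP$-a.e.\ realisation of $T^*$, the following hold for every $x\in T^*$.\\
(a) $\tau_R\approx h(R)$, $P_x$-a.s., and $E_x\tau_R\approx h(R)$.\\
(b) $q_{2m}(x,x)\approx v(\I(m))^{-1}$.\\
(c) $D_m\approx\I(m)$, $P_x$-a.s.\\
(d) $\#W_m\approx v(\I(m))$ and $\mu(W_m)\approx v(\I(m))$, $P_x$-a.s.
\end{thm}

Parts (a)--(c) form Theorem 1.3 of \cite{CK}, and part (d) is a more precise version of their result on the range. The exponents follow on taking logarithms.

\begin{thm}\label{exponents}
For $\bP$-a.e.\ realisation of $T^*$ and every $x\in T^*$, $P_x$-a.s.,
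\[\lim_{R\to\infty}\frac{\log\tau_R}{\log R}=\lim_{R\to\infty}\frac{\log E_x\tau_R}{\log R}=\frac{2\alpha-1}{\alpha-1},\qquad
\lim_{m\to\infty}\frac{-2\log q_{2m}(x,x)}{\log m}=\frac{2\alpha}{2\alpha-1},\]
\[\lim_{m\to\infty}\frac{\log D_m}{\log m}=\frac{\alpha-1}{2\alpha-1},\qquad
\lim_{m\to\infty}\frac{\log\#W_m}{\log m}=\lim_{m\to\infty}\frac{\log\mu(W_m)}{\log m}=\frac{\alpha}{2\alpha-1}.\]
\end{thm}

Section \ref{bp} contains the estimates on the tree, Section \ref{hit} the hitting time bound, and Section \ref{proofs} the proofs of the theorems. The supplementary off-diagonal and fluctuation results in Sections 4 and 5 of \cite{CK} are not revisited. Constants $c,C\in(0,\infty)$ may change from line to line, and depend only on the offspring distribution and on $\beta,\gamma,\delta$.

\section{Branching process properties}\label{bp}

We first record the consequences of (\ref{slack}) that we need.

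\begin{lem}\label{reg}
(a) If $\beta\in(0,\alpha-1)$, then $ct/n\leq\psi'(tp_n)\leq Ct^\beta/n$ for $n\in\N$, $t\in(0,1]$.\\
(b) We have $\log v(R)/\log R\to\alpha/(\alpha-1)$ as $R\to\infty$. Moreover, there is a constant $\kappa$ such that each $g\in\{v,h,\I\}$ is increasing and satisfies
\begin{equation}\label{doubling}
c\lambda^{1/\kappa}\leq\frac{g(\lambda s)}{g(s)}\leq C\lambda^\kappa,\qquad\forall s>0,\ \lambda\geq1.
\end{equation}
\end{lem}
\begin{proof}
The function $\psi'(s)=1-f'(1-s)$ is increasing and concave, and vanishes at $0$. Hence $\psi(s)/s\leq\psi'(s)\leq2\psi(s)/s$ and $\psi'(ts)\geq t\psi'(s)$. Since $L$ is positive and continuous on $(0,1]$, Potter's bound (\cite{BGT}, Theorem 1.5.6) gives $L(ts)\leq Ct^{\beta-(\alpha-1)}L(s)$ for $s,t\in(0,1]$, and so $\psi'(ts)\leq Ct^\beta\psi'(s)$. Part (a) now follows from (\ref{slack}).

As $p_{n+1}=p_n-\psi(p_n)$, (\ref{slack}) says that $\log(p_n/p_{n+1})\sim1/((\alpha-1)n)$. Summing gives the limit in (b), and also $p_n\leq Cp_{2n}$. Now $v(s)/s$ equals $1/p_s$ at integers, is monotone between consecutive integers, and is constant on $(0,1]$. It is therefore non-decreasing, and grows by a bounded factor when $s$ is doubled. This proves (\ref{doubling}) for $v$, and hence for $h$ and its inverse.
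\end{proof}

We will also use without comment that $m/\I(m)=v(\I(m))$ and that $\I(m)\geq\I(1)>0$ for $m\in\N$.

The number of bushes at a backbone vertex has generating function $f'$. Thus, for any function $F$ from finite rooted trees to $[0,1]$,
\begin{equation}\label{gf}
\bE\prod_{S}\left(1-F(S)\right)=\left(1-\psi'(\bE F(T))\right)^r,
\end{equation}
where $S$ runs over the bushes at $b_0,\dots,b_{r-1}$. Let $K_r$ be the finite set formed by $b_0,\dots,b_{r-1}$ and these bushes, and define the \emph{depth} of a vertex to be its distance from the backbone. Taking $F$ to be the indicator of reaching generation $n$, we find that
\begin{equation}\label{depth}
\bP\left(K_r\mbox{ contains a vertex of depth greater than }n\right)\leq r\psi'(p_n)\leq Cr/n.
\end{equation}

A second application of (\ref{gf}) gives the volume estimates. Let $N_n$ be the number of vertices of $K_n$ with depth in $[1,n]$. Set $B(x,R):=\{y:d(x,y)<R\}$, $V(x,R):=\mu(B(x,R))$ and $V(R):=V(\rho,R)$.

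\begin{propn}\label{volume}
If $\beta\in(0,\alpha-1)$, then for all $n\in\N$ and $\lambda>0$,
\begin{align}
\bP\left(V(n)\geq\lambda v(n)\right)&\leq C\lambda^{-\beta},\label{vup}\\
\bE\min\{1,N_n/v(n)\}&\geq c.\label{vlow}
\end{align}
\end{propn}
\begin{proof}
For $t\in(0,1]$, put $\eps:=t/v(n)=tp_n/n$ and $w_k:=1-\bE\left((1-\eps)^{Z_0+\dots+Z_{k-1}}\right)$, so that $w_k$ increases from $w_0=0$. By (\ref{gf}),
\begin{equation}\label{box}
\bE\left((1-\eps)^{N_n}\right)=\left(1-\psi'(w_n)\right)^n.
\end{equation}
Conditioning on the first generation gives $1-w_{k+1}=(1-\eps)f(1-w_k)$, that is,
\begin{equation}\label{rec}
w_{k+1}-w_k=\eps(1-w_k)-(1-\eps)\psi(w_k).
\end{equation}
In particular $w_n\leq n\eps=tp_n$, and so (\ref{box}) and Lemma \ref{reg}(a) yield
\[(1-e^{-1})\,\bP\left(N_n\geq v(n)/t\right)\leq1-\bE\left((1-\eps)^{N_n}\right)\leq n\psi'(tp_n)\leq Ct^\beta.\]
At most $n+N_n$ edges meet $B(\rho,n)$. Hence $V(n)\leq2v(n)+2N_n$, and (\ref{vup}) follows.

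Now take $t=1$. For $k\leq n$ we have $\psi(w_k)\leq w_n\psi'(p_n)\leq Cw_n/n$, so summing (\ref{rec}) over $k<n$ gives $w_n\geq p_n(1-w_n)-Cw_n$. Thus $w_n\geq cp_n$, whence $\psi'(w_n)\geq c/n$ and (\ref{box}) is at most $e^{-c}$. Since $1-(1-\eps)^{N_n}\leq\min\{1,\eps N_n\}$, this proves (\ref{vlow}).
\end{proof}

\section{Hitting times along the backbone}\label{hit}

Let $\sigma_r$ be the hitting time of $b_r$. For a walk started in $K_r$, this is the exit time from $K_r$. For $j\geq0$, let $N_n^{(j)}$ be the number of vertices with depth in $[1,n]$ in the bushes at $b_{2jn},\dots,b_{2jn+n-1}$. These variables are independent copies of $N_n$. The next lemma, which holds for each fixed tree, is the key step.

\begin{lem}\label{product}
For all $k,n\in\N$ and $\theta>0$,
\[E_\rho\left((1+\theta)^{-\sigma_{2kn}}\right)\leq\prod_{j=0}^{k-1}\left(1-\tfrac13\min\left\{1,\theta nN_n^{(j)}\right\}\right).\]
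\end{lem}
\begin{proof}
Put $r:=2kn$ and $u(x):=E_x((1+\theta)^{-\sigma_r})$. Conditioning on the first step shows that
\[\sum_{z\sim y}\left(u(z)-u(y)\right)=\theta\mu_yu(y),\qquad\forall y\in K_r.\]
For $x\in K_r$, let $x'$ be the neighbour of $x$ in the direction of $b_r$, and let $S_x\subseteq K_r$ be the set of vertices whose path to $b_r$ contains $x$. Sum the last identity over $y\in S_x$. The contributions of edges inside $S_x$ cancel, and the only other edge meeting $S_x$ is $\{x,x'\}$. Therefore
\begin{equation}\label{flux}
J(x):=u(x')-u(x)=\theta\sum_{y\in S_x}\mu_yu(y).
\end{equation}
The sets $S_x$ grow as $x$ moves towards $b_r$. So, along any path from $K_r$ directed towards $b_r$, both $u$ and its increments are increasing.

Fix $j<k$, and write $i:=2jn$, $J:=J(b_{i+n})$, $N:=N_n^{(j)}$ and $\xi:=\theta nN$. Each vertex $y$ counted by $N$ belongs to $S_{b_{i+n}}$. Its path to $b_r$ joins the backbone within $n$ steps, each of which increases $u$ by at most $J$, and does so at a vertex where $u\geq u(b_i)$. Hence $u(y)\geq u(b_i)-nJ$, and (\ref{flux}) gives
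\[J\geq\theta N\left(u(b_i)-nJ\right),\qquad\mbox{that is,}\qquad nJ\geq\frac{\xi}{1+\xi}\,u(b_i).\]
On the other hand, each of the $n$ steps from $b_{i+n}$ to $b_{i+2n}$ increases $u$ by at least $J$, so $u(b_{i+2n})\geq u(b_i)+nJ$. It follows that
\[\frac{u(b_i)}{u(b_{i+2n})}\leq\frac{1+\xi}{1+2\xi}\leq1-\tfrac13\min\{1,\xi\}.\]
Multiplying over $j$ and using $u(b_r)=1$ completes the proof.
\end{proof}

Averaging over the tree, we obtain the two tail bounds that drive the rest of the argument.

\begin{propn}\label{tails}
If $\delta\in(0,1)$, then for all $m,r\in\N$ and $\lambda>0$,
\begin{align}
\PP(\sigma_r\leq m)&\leq Ce^{-cr/\I(m)},\label{sigma}\\
\PP\left(D_m\geq\lambda\I(m)\right)&\leq C\lambda^{-\delta}.\label{disp}
\end{align}
\end{propn}
\begin{proof}
Take $n:=\lceil\I(m)\rceil$, $k:=\lfloor r/(2n)\rfloor$ and $\theta:=1/h(n)$. Then $\theta m\leq1$ and $\theta n=1/v(n)$. By Lemma \ref{product}, independence and (\ref{vlow}),
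\[\PP(\sigma_r\leq m)\leq(1+\theta)^m\,\EE\left((1+\theta)^{-\sigma_{2kn}}\right)\leq e^{1-ck},\]
the case $k=0$ being trivial. As $n\leq C\I(m)$, this is (\ref{sigma}).

For (\ref{disp}), put $r:=\lceil\lambda^{1-\delta}\I(m)\rceil$ and $\ell:=\lfloor\lambda\I(m)/2\rfloor$. We may assume $\lambda$ to be so large, independently of $m$, that $r\leq\ell$ and $r/\ell\leq C\lambda^{-\delta}$. If $\sigma_r>m$ and no vertex of $K_r$ has depth greater than $\ell$, then $D_m<r+\ell\leq\lambda\I(m)$. By (\ref{sigma}) and (\ref{depth}), the probability in (\ref{disp}) is thus at most $Ce^{-c\lambda^{1-\delta}}+C\lambda^{-\delta}$.
\end{proof}

\section{Proof of the random walk results}\label{proofs}

It remains to convert (\ref{vup}), (\ref{sigma}) and (\ref{disp}) into the theorems. We use four elementary inequalities for the walk on a fixed tree. The first two are standard (see \cite{BK,KM}), and the third uses a splitting of returns like that in \cite{DJW}, Section 4.2. Write $\tau_A$ for the exit time from a set $A$.

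\begin{lem}\label{elem}
If $A\subseteq T^*$ is finite, $x\in A$, $m,R\in\N$ and $n>0$, then\\
(a) $E_x\tau_A\leq d(x,A^c)\mu(A)$;\\
(b) $P_x(X_m\in A)^2\leq\mu(A)\,q_{2m}(x,x)$;\\
(c) $m\,q_{2m}(x,x)\,P_x(\tau_A>2m)\leq d(x,A^c)$;\\
(d) $P_x(\tau_R>m,\ \#W_m\leq n)\leq4nR/m$.
\end{lem}
\begin{proof}
Let $g_A(y,z):=\mu_z^{-1}E_y\#\{k<\tau_A:X_k=z\}$. This Green function is symmetric, and $g_A(z,z)$ is the effective resistance between $z$ and $A^c$, which is at most their distance (\cite{LP}, Chapter 2). By the strong Markov property, $g_A(y,z)\leq g_A(z,z)\leq d(z,A^c)$. Part (a) follows since $E_x\tau_A=\sum_yg_A(y,x)\mu_y$. Part (b) is the Cauchy--Schwarz inequality combined with $q_{2m}(x,x)=\sum_yq_m(x,y)^2\mu_y$.

The last identity also shows that $q_{2m}(x,x)$ is non-increasing in $m$, because the transition operator is a contraction of $L^2(\mu)$. Hence $G:=\sum_{k\leq2m}q_k(x,x)\geq mq_{2m}(x,x)$. Split the visits to $x$ up to time $2m$ into those before and those after $\tau_A$, and apply the strong Markov property at the first visit after $\tau_A$. This gives $G\leq g_A(x,x)+P_x(\tau_A\leq2m)G$, and (c) follows.

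For (d), take $A=B(x,R)$, so that $\tau_A=\tau_R$. From any starting point $y$, the mean number of steps before $\tau_R$ along a given oriented edge $(z,z')$ is $g_A(y,z)\leq2R-1$. List the oriented edges in the order in which the walk first uses them. By the strong Markov property, the $i$th edge of the list is used on average at most $2R$ times before $\tau_R$. On the event in (d), the first $m$ steps precede $\tau_R$, and they use only the first $\lfloor2n\rfloor$ edges of the list, since $W_m$ spans a tree. Now apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tight}]
We start with the exit times. By Lemma \ref{elem}(a), $E_\rho\tau_R\leq RV(R)$, so (\ref{vup}) gives
\begin{equation}\label{tauup}
\bP\left(E_\rho\tau_R\geq\lambda h(R)\right)\leq C\lambda^{-\beta}.
\end{equation}
The upper bound for $\tau_R$ follows by Markov's inequality. Let $\eps\in(0,1)$. Since $\{\tau_R\leq m\}=\{D_m\geq R\}$, applying (\ref{disp}) and (\ref{doubling}) with $m=\lfloor\eps h(R)\rfloor$ gives $\PP(\tau_R\leq\eps h(R))\leq C\eps^c$; if $m=0$ the event is empty. Consequently, outside an event of $\bP$-probability at most $C\eps^c$, we have $P_\rho(\tau_R>\eps h(R))\geq\frac12$, and so $E_\rho\tau_R\geq\frac12\eps h(R)$.

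For the transition density, let $\lambda\geq1$ and $r:=\lceil\lambda\I(m)\rceil$. By (\ref{sigma}), $P_\rho(\sigma_r>2m)\geq\frac12$ outside an event of $\bP$-probability at most $Ce^{-c\lambda}$. When this holds, Lemma \ref{elem}(c) with $A=K_r$ gives $q_{2m}(\rho,\rho)\leq2r/m\leq C\lambda/v(\I(m))$. Hence, after adjusting constants,
\begin{equation}\label{qup}
\bP\left(v(\I(m))\,q_{2m}(\rho,\rho)\geq\lambda\right)\leq Ce^{-c\lambda}.
\end{equation}
Similarly, by (\ref{disp}) and (\ref{vup}), we have $P_\rho(\tau_r>m)\geq\frac12$ and $V(r)\leq\lambda v(r)$ outside an event of $\bP$-probability at most $C\lambda^{-c}$. In that case Lemma \ref{elem}(b) with $A=B(\rho,r)$ gives
\[q_{2m}(\rho,\rho)\geq\frac{1}{4\lambda v(r)}\geq\frac{c\lambda^{-1-\kappa}}{v(\I(m))}.\]

The upper bound for $1+d(\rho,X_m)$ follows from (\ref{disp}). For the lower bound, put $r:=\lfloor\eps\I(m)\rfloor$. The event $\{1+d(\rho,X_m)<\eps\I(m)\}$ is empty if $r=0$, and is otherwise contained in $\{X_m\in B(\rho,r)\}$. As $v(s)/s$ is non-decreasing, $v(r)\leq\eps v(\I(m))$, and so Lemma \ref{elem}(b) yields
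\[P_\rho\left(X_m\in B(\rho,r)\right)^2\leq\eps\cdot\frac{V(r)}{v(r)}\cdot v(\I(m))\,q_{2m}(\rho,\rho).\]
By (\ref{vup}) and (\ref{qup}), the right-hand side is at most $\eps^{1/2}$ outside an event of $\bP$-probability at most $C\eps^c$. Thus $\PP(1+d(\rho,X_m)<\eps\I(m))\leq\eps^{1/4}+C\eps^c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{annealed}]
For the upper bounds, integrate (\ref{tauup}), (\ref{qup}) and (\ref{disp}), with $\beta$ and $\delta$ slightly increased, and note that $d(\rho,X_m)\leq D_m$. The lower bounds follow from Theorem \ref{tight}. In the case of $d(\rho,X_m)$ that theorem covers all large $m$, and for the finitely many remaining values it is enough that $\PP(X_m=b_m)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quenched}]
By (\ref{doubling}), changing the argument of $v$, $h$ or $\I$ by a logarithmic factor changes its value by at most a power of that factor, up to a constant. In particular, a bound $F\preceq G$, with $F$ non-decreasing and $G$ one of $v,h,\I,v\circ\I$, need only be checked along powers of $2$.

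Apply the Borel--Cantelli lemma to (\ref{vup}) with $n=2^k$, $\lambda=k^{2/\beta}$, and to (\ref{disp}) with $m=2^k$, $\lambda=k^4$, $\delta=\frac12$. It shows that, for $\bP$-a.e.\ tree,
\begin{equation}\label{two}
V(x,R)\preceq v(R),\qquad\mbox{and}\qquad D_m\preceq\I(m),\quad P_x\mbox{-a.s.,}
\end{equation}
when $x=\rho$. Fix such a tree. Then (\ref{two}) holds for every $x$. Indeed, if $j=d(\rho,x)$, then $V(x,R)\leq V(R+j)$. Moreover $P_\rho(X_j=x)>0$, and conditionally on this event $(X_{j+k})_{k\geq0}$ has law $P_x$ and maximal displacement at most $j+D_{j+m}$ at time $m$. The dependence on $j$ is absorbed by raising the power of the logarithm by one. From now on we use only (\ref{two}) and Lemma \ref{elem}, and almost sure statements refer to $P_x$.

By Lemma \ref{elem}(a), $E_x\tau_R\leq RV(x,R)\preceq h(R)$. Markov's inequality and the Borel--Cantelli lemma give $\tau_{2^k}\leq k^2E_x\tau_{2^k}$ for large $k$, a.s., so $\tau_R\preceq h(R)$ too. The upper bounds on $D_m$ and $\tau_R$ now supply each other's lower bounds. For some constant $a$, a.s.\ for large $R$ and $m$,
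\[R=D_{\tau_R}\leq\I(\tau_R)(\log\tau_R)^a,\qquad m<\tau_{D_m+1}\leq h(D_m+1)(\log(m+1))^a.\]
Since $\log\tau_R\leq C\log R$ for large $R$, applying $h$ to the first inequality gives $h(R)\preceq\tau_R$. Applying $\I$ to the second gives $\I(m)\preceq D_m$. In particular $P_x(\tau_R\geq h(R)(\log R)^{-a'})\to1$ for some constant $a'$, so that $h(R)\preceq E_x\tau_R$. This proves (a) and (c).

Next, let $R(m):=\lceil\I(m)(\log m)^b\rceil$, where the constant $b$ is large enough that $D_{2m}<R(m)$ for large $m$, a.s. Then $P_x(\tau_{R(m)}>2m)\to1$. For large $m$, parts (b) and (c) of Lemma \ref{elem} with $A=B(x,R(m))$ therefore give
\[\frac{1}{4V(x,R(m))}\leq q_{2m}(x,x)\leq\frac{2R(m)}{m}.\]
As $V(x,R(m))\preceq v(\I(m))$ and $m/R(m)\approx v(\I(m))$, this proves (b).

Finally, a.s.\ for large $m$, we have $\#W_m\leq\mu(W_m)\leq V(x,R(m))\preceq v(\I(m))$. For the reverse bound, take $m=2^k$, $R=R(m)$ and $n=m/(k^2R(m))$ in Lemma \ref{elem}(d). The resulting bounds $4k^{-2}$ are summable, and $\tau_{R(m)}>m$ for large $m$, a.s. Hence $\#W_m>m/(k^2R(m))$ for large $k$, a.s., which gives $v(\I(m))\preceq\#W_m$ and proves (d).
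\end{proof}

\begin{proof}[Proof of Theorem \ref{exponents}]
By Lemma \ref{reg}(b),
\[h(R)=R^{\frac{2\alpha-1}{\alpha-1}+o(1)},\qquad \I(m)=m^{\frac{\alpha-1}{2\alpha-1}+o(1)},\qquad v(\I(m))=m^{\frac{\alpha}{2\alpha-1}+o(1)}.\]
The result follows on substituting these into Theorem \ref{quenched}.
\end{proof}

\end{document}
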